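\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Driving an interacting condensate to its ground state using feedback to four potential steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feedback proportional to the rate of change of a measured moment removes energy from a Bose-Einstein condensate, but it can stall while the condensate is still moving. We prove that four controls are enough to prevent this. The condensate is described by the one-dimensional Gross-Pitaevskii equation, with any repulsive interaction and an arbitrary potential between hard walls, and measurement noise is neglected. Each control is a potential step whose height is proportional to the rate of change of the number of atoms behind it. Given any bound on the initial energy, the steps can be placed so that, for all positive gains, every solution converges in the energy norm to a stationary state. For an open and dense set of initial states the limit is the ground state, and the convergence is exponential. We also show that smooth control potentials cannot give a uniform rate of cooling.
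\end{abstract}

\maketitle

\section{Introduction}
An atom laser inherits the noise of the Bose-Einstein condensate (BEC) from which it is drawn \cite{Mewes,Robins}. Any motion of the trapped cloud is written onto the beam, so a narrow linewidth requires a source that sits in a single mode. Feedback is an attractive way of preparing such a source, because a real potential can remove energy without removing atoms. This paper presents a feedback scheme with four measured signals, and proves that it removes all of the classical motion of a strongly excited, interacting condensate in one dimension.

The starting point is the scheme of Haine, Ferris, Close and Hope \cite{Haine}. They showed that the Gross-Pitaevskii (GP) energy cannot increase when each control potential is driven in proportion to the time derivative of its own expectation value. This does not say where the energy stops. For a harmonic oscillator with position and curvature controls they exhibited moving states that give no error signal. With interactions, their simulations showed a fast initial decay followed by a much slower one. It was left open whether a finite set of controls can guarantee convergence, and at what rate.

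Later work added continuous imaging and its back-action \cite{Szigeti,Hush}. Spatially resolved derivative feedback has been simulated for thermal gases \cite{Goh}, and multimode cooling has been analysed for small oscillations about the ground state \cite{Wade,Mehdi}. Three collective modes of a BEC have now been cooled in an experiment \cite{Thomas}. These treatments are numerical, or linearised, or restricted to a few modes.

The rigorous feedback results that we know for control by a potential concern the linear Schr\"odinger equation, and they use the complex wave function as the error signal. They include approximate stabilisation in a square well \cite{BM}, weak convergence to the ground state from large initial data \cite{BN}, and exponential convergence for the linearised system \cite{CGM} or close to the ground state \cite{Nguyen}. For the nonlinear equation, global exact controllability with finitely many potentials was recently proved on a ring \cite{Nersesyan,BDR}. Those controls are open loop, and are computed from the initial state. Large solutions of the nonlinear equation can also be stabilised by an absorbing term distributed over an open set \cite{DGL,Laurent,Loyola}, but this drives the field to zero. We know of no earlier proof that feedback to finitely many potentials brings a large excitation of an interacting condensate to rest.

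Here we keep the feedback law of Ref.~\cite{Haine} and choose the controls to be steps. Box traps and sharply patterned optical potentials are both available \cite{Meyrath,Gauthier}. Several of our tools are borrowed. Boussa\"id and Duca showed that discontinuous potentials act with the right strength in the energy space \cite{BD}, building on Ref.~\cite{BL}. The combination of compactness with unique continuation follows Refs.~\cite{DGL,Laurent}. Clusters of nearby points are known to determine the long-time behaviour of dissipative equations \cite{Kukavica,FK}, and arithmetic conditions on the position of an actuator are familiar from the damping of beams \cite{AT}. The central new step is an inequality showing that the currents at four points bound the entire motion of a nonlinear condensate.

\section{Control of a condensate with potential steps}\label{sec:scheme}
We consider a condensate between hard walls at $x=0$ and $x=\pi$, in units where $\hbar=2m=1$. The potential $V\in C^1[0,\pi]$ is real and otherwise arbitrary, so it may be harmonic or have several wells. The interaction strength is any $U\geq0$. The equation of motion is
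\begin{eqnarray}
i\psi_t&=&H(\psi)+W\psi, \label{eom}\\
H(\psi)&=&-\psi_{xx}+V\psi+U|\psi|^2\psi, \nonumber\\
W&=&\sum_i a_i(t)\,\mathbf{1}_i(x), \nonumber
\end{eqnarray}
with $\int|\psi|^2dx=1$. Here $\mathbf{1}_i$ equals one for $x<x_i$ and zero otherwise, and the heights $a_i$ are real. We allow finitely or countably many steps.

The energy space is $H^1_0(0,\pi)$, with norm $\|u\|_1=\|u_x\|_{L^2}$ and dual norm $\|\cdot\|_{-1}$. A solution on a compact time interval $J$ is a continuous curve in $H^1_0$ that satisfies Eq.~(\ref{eom}) in the sense of distributions, with
\begin{equation}
A=\sum_i\|a_i\|_{L^2(J)}<\infty .
\end{equation}
We call it free if $W=0$. As the global phase is irrelevant, we compare states using
\begin{equation}
d(\psi,\tilde\psi)=\min_\theta\|\psi-e^{i\theta}\tilde\psi\|_1 .
\end{equation}

Let $\rho=|\psi|^2$ be the density, $j=2\,\mathrm{Im}(\psi^*\psi_x)$ the current, and $N(t,x)=\int_0^x\rho\,dx'$ the fraction of the atoms to the left of $x$. The energy to be removed is
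\begin{equation}
E=\int\Bigl(|\psi_x|^2+V\rho+\frac U2\rho^2\Bigr)dx .
\end{equation}
We verify in Sec.~\ref{sec:response} that
\begin{equation}
N_t=-j,\qquad \dot E=\sum_i a_i\,j(t,x_i). \label{balance}
\end{equation}
The moment belonging to the $i$th step is $N(t,x_i)$, so the law of Ref.~\cite{Haine} becomes
\begin{equation}
a_i=c_iN_t(t,x_i),\qquad \dot E=-\sum_ic_i\,j(t,x_i)^2, \label{law}
\end{equation}
with gains $c_i>0$ and $\sum_ic_i<\infty$.

A stationary state is a normalised solution of $H(\phi)=\mu\phi$. It solves a real second-order equation and vanishes at $x=0$, so we can take it to be real. Define
\begin{equation}
L_-=-\partial_x^2+V+U\phi^2-\mu,\quad L_+=L_-+2U\phi^2 .
\end{equation}
For every normalised $\psi$,
\begin{equation}
E(\psi)-E(\phi)=\langle\psi,L_-\psi\rangle+\frac U2\int(\rho-\phi^2)^2dx . \label{excess}
\end{equation}
Up to a phase, the states near $\phi$ can be written as
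\begin{equation}
\psi=(1-\|u\|_{L^2}^2)^{1/2}\phi+u,\qquad\langle\phi,u\rangle=0. \label{chart}
\end{equation}
In these coordinates the energy is a real analytic function $\mathcal E(u)=E(\phi)+Q(u)+O(\|u\|_1^3)$, where for $u=f+ig$ with $f$ and $g$ real,
\begin{equation}
Q(u)=\langle f,L_+f\rangle+\langle g,L_-g\rangle .
\end{equation}
We call $\phi$ nondegenerate if $Q$ has no kernel.

The energy has a positive minimiser $\phi_g$, with energy $E_g$. If a stationary state has no interior node, then $L_-\geq0$ with kernel spanned by $\phi$, and Eq.~(\ref{excess}) shows that it is the only minimiser and is nondegenerate. Every other stationary state therefore has a node, and its $L_-$ has a negative eigenvalue. We call these states excited, and write $E_1$ for the infimum of their energies.

\medskip
\noindent\textbf{Main result.} \emph{Fix $V$, $U\geq0$ and any $E_*>E_g$. For every sufficiently large odd integer $q$ there is an $\eta>0$ with the following property. Let the steps include $y=\pi/q$ and three further points of $(y,y+\eta)$, and let the gains be arbitrary. Then Eqs.~(\ref{eom}) and (\ref{law}) have a unique solution for all $t\geq0$, and:}

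\emph{(i) If $E(0)<E_*$, there is a stationary state $\phi$ such that $d(\psi(t),\phi)\to0$. The convergence is exponential when $\phi$ is nondegenerate.}

\emph{(ii) $E_1>E_g$, and for each $E'<\min(E_1,E_*)$ there are $C,\gamma>0$ such that all solutions with $E(0)\leq E'$ satisfy}
\begin{equation}
d(\psi(t),\phi_g)^2+E(t)-E_g\leq Ce^{-\gamma t}\,[E(0)-E_g]. \label{rate}
\end{equation}

\emph{(iii) The initial states that converge to $\phi_g$ form an open and dense subset of $\{E<E_*\}$ in the energy norm. They all converge exponentially, with a common exponent.}
\medskip

The number of steps does not depend on the energy, the trap or the interaction strength. Some exceptional initial states must remain in (iii), because an excited stationary state gives no signal. Extra steps do no harm, so the result covers a uniform array of $n$ pixels whenever $n$ is a large multiple of $q$. It also shows that steps at all rational multiples of $\pi$, with summable gains, work at every energy simultaneously.

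In Sec.~\ref{sec:linear} we find what one step can detect in a linear field. In Sec.~\ref{sec:dark} we show that four steps detect all motion of the nonlinear field. In Sec.~\ref{sec:bec} we close the loop and complete the proof. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

\section{Using a step to observe a linear Schr\"odinger field}\label{sec:linear}
\subsection{Response to a step}\label{sec:response}
A state of finite energy need not have a well-defined current at a point. The current does exist as a square-integrable function of time. Let $Z(J)$ be the Banach space of $u\in C(J;H^1_0)$ for which $x\mapsto u_x(\cdot,x)$ is continuous from $[0,\pi]$ to $L^2(J)$, with norm
\begin{equation}
\|u\|_Z=\sup_t\|u(t)\|_1+\sup_x\|u_x(\cdot,x)\|_{L^2(J)} .
\end{equation}
Consider the equation $iu_t+u_{xx}=F$ with a source $F=F_0+\sum_i\mathbf 1_iF_i$, where $F_0$ and the $F_i$ take values in $H^1_0$. We measure the source by
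\begin{equation}
[F]=\|F_0\|_{L^1(J;H^1_0)}+|J|^{1/4}\sum_i\|F_i\|_{L^2(J;H^1_0)} .
\end{equation}
We claim that for $|J|\leq1$ and $t_0\in J$, the solution belongs to $Z(J)$ and obeys
\begin{equation}
\|u\|_Z\leq C\bigl(\|u(t_0)\|_1+[F]\bigr), \label{linear}
\end{equation}
where $C$ does not depend on the positions of the steps.

By time reversal we can take $J=[0,T]$ and $t_0=0$. Expand $u_x=\sum_{k\geq1}v_k(t)e_k(x)$, where $e_k=\sqrt{2/\pi}\cos kx$. An integration by parts gives
\begin{equation}
i\dot v_k=k^2v_k+\int Ge_k\,dx-\sum_iF_i(t,x_i)e_k(x_i), \label{modes}
\end{equation}
with $G=\partial_xF_0+\sum_i\mathbf 1_i\partial_xF_i$. Set $\sigma=1/T$. For real $\tau$ we have $|k^2-\tau|\geq(k-\sqrt{\max(\tau,0)})^2$, and so
\begin{equation}
\sum_{k\geq1}\frac1{|\sigma+i(k^2-\tau)|}\leq CT^{1/2}. \label{sum}
\end{equation}
For a sequence $b_k$, bound $\int_0^T|\sum_k b_ke^{-ik^2t}|^2dt$ by the integral over $t>0$ with weight $e^{1-\sigma t}$. Expanding the square and applying Schur's test with Eq.~(\ref{sum}) gives
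\begin{equation}
\Bigl\|\sum_kb_ke^{-ik^2t}\Bigr\|_{L^2(0,T)}\leq CT^{1/4}\|b\|_{\ell^2}. \label{ingham}
\end{equation}
This controls the free evolution and, by Minkowski's inequality, the term $G$.

It remains to treat the point sources in Eq.~(\ref{modes}). The dual of Eq.~(\ref{ingham}) bounds their contribution to $\|u(t)\|_1$ by $CT^{1/4}\|F_i(\cdot,x_i)\|_{L^2}$. Their contribution to $u_x(\cdot,x)$ is a causal convolution in time. After weighting by $e^{-\sigma t}$, it is the Fourier multiplier
\[
i\sum_k\frac{e_k(x)e_k(x_i)}{\sigma+i(k^2-\tau)},
\]
which Eq.~(\ref{sum}) bounds by $CT^{1/2}$. These estimates hold for any subset of the modes, and their tails tend to zero uniformly in $x$ by dominated convergence. The partial sums therefore converge in $Z(J)$, which proves Eq.~(\ref{linear}).

Taking $F_0=(V+U\rho)\psi$ and $F_i=a_i\psi$ shows that every solution of Eq.~(\ref{eom}) lies in $Z(J)$. The continuity equation $\rho_t+j_x=0$ then gives $N_t=-j$ at every $x$. Differentiating $\sum_{k\leq K}|v_k|^2$ and letting $K\to\infty$ gives
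\[
\frac d{dt}\|\psi\|_1^2=-\int(V+U\rho)_x\,j\,dx+\sum_ia_ij(t,x_i).
\]
The first term cancels the derivative of the remaining energy, which proves Eq.~(\ref{balance}).

With the loop closed, $F_i=-c_ij(\cdot,x_i)\psi$. The whole source is then a continuous real polynomial in $\psi\in Z(J)$, with a prefactor of at most $C|J|^{1/4}$. The contraction principle gives a unique local solution in either direction of time, depending smoothly on the initial state. Its lifetime depends only on $\|\psi(t_0)\|_1$. Since the energy bounds this norm, the solution exists for all $t\geq0$. Solving backwards along a trajectory shows that the evolution over a fixed time is a local diffeomorphism.

We need two further consequences. First, if $\psi$ and $\tilde\psi$ solve Eq.~(\ref{eom}) with possibly different controls and with bounded energy, iteration of Eq.~(\ref{linear}) gives
\begin{equation}
\|\tilde\psi-\psi\|_{Z(J)}\leq Ce^{C|J|}\bigl(\|(\tilde\psi-\psi)(t_0)\|_1+A+\tilde A\bigr). \label{stab}
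\end{equation}

Second, let $u^n$ be bounded in $Z(J)$, with $iu^n_t+u^n_{xx}$ bounded in $L^2(J;L^\infty)$. By the Arzel\`a-Ascoli theorem, a subsequence converges uniformly in $(t,x)$, and weakly in $H^1_0$ at each time. In our applications the limit $u$ solves an equation with a bounded source in $H^1_0$, so it lies in $Z(J)$. For a test function $\chi(t)$, the functions $\int\chi u^ndt$ have bounded second derivatives in $x$, and so converge in $C^1$. Hence $u^n_x(\cdot,x)\to u_x(\cdot,x)$ weakly in $L^2(J)$ for each $x$. We call this the weak limit of the sequence.

\subsection{Short-wavelength excitations}\label{sec:short}
A weak limit can lose energy to short wavelengths. One well-placed step prevents this. If $y=\pi p/q$ with $q$ odd, then
\begin{equation}
|\cos ky|\geq\sin(\pi/2q)>0\quad\mbox{for every integer }k. \label{odd}
\end{equation}

\emph{Let $w^n$ be bounded in $Z(J)$, tend to zero uniformly, and satisfy}
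\begin{equation}
iw^n_t+w^n_{xx}=Pw^n+Sw^{n*}+F^n,\qquad[F^n]\to0, \label{weq}
\end{equation}
\emph{where $P,S\in C(J;H^1)$ and $P$ is real. Suppose that $\mathrm{Im}[\beta\,w^n_x(\cdot,y)]\to0$ in $L^2(J)$ for a continuous function $\beta(t)$ that is not identically zero. Then $w^n\to0$ in $Z(J)$.}

To see this, first remove the spatial mean of $P$ by a time-dependent phase. This changes $S$ and $\beta$ only by phases. Let $z^n$ solve $iz_t+z_{xx}=0$ with $z^n(t_0)=w^n(t_0)$. We show that the response to the source $Pz^n+Sz^{n*}$, from zero initial data, tends to zero in $Z(J)$.

By Eq.~(\ref{linear}) and density, it suffices to take $P=\alpha(t)\cos mx$ with $m\geq1$, or $S=\alpha(t)\cos mx$ with $m\geq0$, where $\alpha\in C^1$. Mode $k$ of $z^n$ then drives the modes $|k\pm m|$, with detuning $(k\pm m)^2-k^2$ or $(k\pm m)^2+k^2$. For $k>2m$ the detuning has modulus at least $k$. An integration by parts in time shows that the response to the modes $k>K$ is bounded in $H^2$. Its spatial derivative is therefore uniformly $O(K^{-1/2})$. The modes $k\leq K$ tend to zero as $n\to\infty$, which proves the claim. Equation~(\ref{linear}) and Gronwall's inequality now give $w^n-z^n\to0$ in $Z(J)$.

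Write $z^n_x(t,y)=\sum_kb^n_ke^{-ik^2t}$. The sequence $b^n$ is bounded in $\ell^2$, and each entry tends to zero. At $x=y$ we have
\[
2[\mathrm{Im}(\beta z^n_x)]^2=|\beta|^2|z^n_x|^2-\mathrm{Re}[\beta^2(z^n_x)^2].
\]
If $\beta\in C^1$, integration over $J$ bounds the off-diagonal coefficients of the first term by $C/|k^2-l^2|$, and all coefficients of the second by $C/(k^2+l^2)$. The sums of these bounds over $l$ tend to zero as $k\to\infty$. Schur's test gives
\begin{equation}
2\int_J[\mathrm{Im}(\beta z^n_x)]^2dt=\|b^n\|_{\ell^2}^2\int_J|\beta|^2dt+o(1).
\end{equation}
This extends to continuous $\beta$ by uniform approximation and Eq.~(\ref{ingham}). Thus $b^n\to0$ in $\ell^2$. By Eq.~(\ref{odd}), $\|w^n(t_0)\|_1\to0$, and so $w^n\to0$ in $Z(J)$.

\subsection{Determining a field from one point}\label{sec:unique}
The next statement is a form of unique continuation \cite{SS,Zhang}. We include the short proof of the version that we use.

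\emph{Let $u\in Z(J)$ for every compact $J$, with $\|u(t)\|_1\leq Ce^{C|t|}$ and $|iu_t+u_{xx}|\leq K|u|$. If $u$ and $u_x$ vanish for all real $t$ at one point $y\in[0,\pi]$, then $u=0$.}

Dividing $u$ by $\cosh\omega t$ with $\omega$ large only changes $K$, so we may assume that $u\in L^2(\mathbb R;H^1_0)$. By reflection it is enough to treat $x>y$. Extending $u$ by zero to $x<y$ creates no source at $y$. For almost every frequency $\tau$, its Fourier transform in time is therefore a function $z\in H^2(y,\pi)$ with $z(y)=z'(y)=z(\pi)=0$.

Put $b=\lambda(x-\pi-1)^2/2$ and $w=e^bz$, with $\lambda>0$. Then
\[
e^b(z''-\tau z)=[w''+(b'^2-\tau)w]-[2b'w'+b''w].
\]
On integrating by parts, the cross term in the squared $L^2$ norm of the right side is
\[
2\lambda|w'(\pi)|^2+4\lambda\int_y^\pi\bigl(|w'|^2+b'^2|w|^2\bigr)dx .
\]
Since $|b'|\geq\lambda$, we obtain $4\lambda^3\|e^bz\|^2\leq\|e^b(z''-\tau z)\|^2$. Integrating over $\tau$ gives $4\lambda^3\|e^bu\|^2\leq K^2\|e^bu\|^2$ in $L^2(\mathbb R\times(y,\pi))$. Taking $\lambda$ large forces $u=0$.

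A step is blind to a condensate that has a permanent node at its edge. We call $y=\pi p/q$, with $q$ odd, \emph{admissible} if no free solution with $E\leq E_*$ vanishes at $y$ for all real $t$.

\emph{The point $\pi/q$ is admissible for all large odd $q$.} Otherwise there are free solutions $\psi^n$ with $E\leq E_*$ and permanent nodes at points $y_n\to0$. Their weak limit $\psi$ is a normalised free solution. The function $\int\chi\psi^ndt$ vanishes at $0$ and at $y_n$, and has a bounded second derivative, so its derivative at $0$ tends to zero. Hence $\psi_x(\cdot,0)=0$. Unique continuation gives $\psi=0$, which contradicts the normalisation.

\section{Removing the states with no error signal}\label{sec:dark}
We now return to the nonlinear equation. The controls in this section are arbitrary, and need not obey the feedback law.

\emph{Let $y$ be admissible. There is an $\eta>0$ such that, for any $y=y_0<y_1<y_2<y_3<y+\eta$, there are an integer $T\geq1$ and a constant $C$ with the following property. Every solution of Eq.~(\ref{eom}) on $J=[0,T]$ with $E(t)\leq E_*$ satisfies}
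\begin{eqnarray}
&&\sup_{0\leq s\leq1}d(\psi(s),\psi(0))\leq CB, \label{key}\\
&&B=A+\sum_{l=0}^3\|j(\cdot,y_l)\|_{L^2(J)} . \nonumber
\end{eqnarray}

The idea is that four nearby atom numbers determine the density and its first two derivatives. The curvature of the density determines the rate at which the phase turns. The field and its gradient are then known at one point, and unique continuation does the rest.

It is enough to prove Eq.~(\ref{key}) with $J=[-n,n+1]$ for some $n$. Indeed, Eq.~(\ref{stab}) applied to $\psi(t)$ and $e^{i\theta}\psi(t+s)$ transfers the bound from $t=0$ to $t=-n$, and we can then take $T=2n+1$.

Suppose that this fails for every $\eta$. For each $n$ we can then find points $y_l^n\in[y,y+1/n)$ with smallest spacing $h_n$, a solution $\psi^n$ on $[-n,n+1]$, and a time $s_n\in[0,1]$ such that
\begin{equation}
\epsilon_n\equiv d(\psi^n(s_n),\psi^n(0))>nh_n^{-3}B_n . \label{contra}
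\end{equation}
The numbers $\epsilon_n$ are positive and bounded, so $B_n=o(h_n^3)$. We pass to subsequences without further comment.

\subsection{Four points and the curvature of the density}\label{sec:curv}
For a real test function $\chi(t)$, let $m(x)=\int\chi\rho\,dt$. Equation~(\ref{eom}) gives the momentum balance
\begin{equation}
j_t+(4|\psi_x|^2-\rho_{xx}+U\rho^2)_x=-2\rho(V+W)_x
\end{equation}
in the sense of distributions, where $W_x=-\sum_ia_i\delta(x-x_i)$. We multiply by $\chi$, integrate, and use $m'(0)=m'(\pi)=0$ to fix the constant of integration. The result is
\begin{equation}
m''(x)=\Gamma(x)-\frac1\pi\int_0^\pi\Gamma\,dx+O(A), \label{curv}
\end{equation}
uniformly in $x$, where
\begin{eqnarray}
\Gamma(x)&=&\int\chi\,(4|\psi_x|^2+U\rho^2)\,dt \nonumber\\
&&+\int\!\!\int_0^x(2\chi\rho V'-\dot\chi j)\,dx'dt . \nonumber
\end{eqnarray}
The map $\psi\mapsto\Gamma$ is a continuous real polynomial from $Z(J)$ to $C[0,\pi]$. Convergence in $Z(J)$, with $A\to0$, therefore gives uniform convergence of $m''$ to a continuous limit.

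Now suppose that functions $m_n$ converge in $W^{2,\infty}$ to some $m\in C^2$, and that $\int_0^{y^n_l}m_n\,dx=o(h_n^3)$ for $l=0,\dots,3$. The divided differences of orders one, two and three of the primitive of $m_n$ at these points tend to zero. They are weighted averages of $m_n$, $m_n'/2$ and $m_n''/6$ over $[y,y_3^n]$. Hence
\begin{equation}
m(y)=m'(y)=m''(y)=0. \label{jet}
\end{equation}
We apply this twice, first to the density and then to its variation.

\subsection{The limiting state is stationary}
Let $\psi$ be the weak limit of $\psi^n$. It is a normalised free solution for all real $t$, with $E\leq E_*$ and $j(\cdot,y)=0$. Because $y$ is admissible, $\psi(\cdot,y)$ is not identically zero on any sufficiently large interval $J$.

We use the identity
\begin{equation}
|a|^2a-|b|^2b=(|a|^2+|b|^2)(a-b)+ab(a-b)^* . \label{cubic}
\end{equation}
It shows that $w^n=\psi^n-\psi$ satisfies Eq.~(\ref{weq}) with $P=V+2U|\psi|^2$ and $S=U\psi^2$. The remainder tends to zero in $H^1_0$ because it is a sum of products of factors that are bounded in $H^1$, at least two of which tend to zero uniformly. The control term has $[W^n\psi^n]\leq CB_n$. Also
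\[
j^n-j=2\,\mathrm{Im}(\psi^*w^n_x)+2\,\mathrm{Im}(w^{n*}\psi^n_x).
\]
At $x=y$, the left side and the last term both tend to zero in $L^2(J)$. Section~\ref{sec:short}, with $\beta=\psi^*(\cdot,y)$, gives $\psi^n\to\psi$ in $Z(J)$ for every $J$.

Take $\chi$ with $\int\chi\,dt=0$, and $m_n=\int\chi\rho^ndt$. Since $N_t=-j$,
\[
\int_0^{y_l^n}m_n\,dx=\int\chi N^n(t,y_l^n)\,dt=O(B_n)=o(h_n^3).
\]
Thus Eq.~(\ref{jet}) holds for $m=\int\chi\rho\,dt$. Its first two conditions say that $\rho(t,y)$ and $\rho_x(t,y)$ are constant in time. Together with $j(\cdot,y)=0$, this gives
\begin{equation}
|\psi(t,y)|=r>0,\qquad\psi_x(t,y)=\kappa\,\psi(t,y), \label{robin}
\end{equation}
for real constants $r$ and $\kappa$.

For $x$ near $y$ and $t$ in the support of $\chi$, we can write $\psi=e^{\alpha+i\theta}$ with $\alpha$ and $\theta$ real and continuous. Dividing the GP equation by $\psi$ and taking the real part gives
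\[
\alpha_{xx}=\theta_t+\theta_x^2-\alpha_x^2+V+U\rho .
\]
The function $\bar\alpha(x)=\int\chi\alpha\,dt$ is therefore $C^2$ near $y$. By Eq.~(\ref{robin}),
\[
\bar\alpha(y)=\bar\alpha'(y)=0,\qquad\bar\alpha''(y)=-\int\dot\chi\,\theta(t,y)\,dt .
\]
Let $\xi=\alpha(t,y+h)-\alpha(t,y)$. As $h\to0$, we have $\xi\to0$ uniformly and $\xi/h\to\kappa$ in $L^2$. Expanding $\rho(t,y+h)=r^2e^{2\xi}$ to second order, and using $\int\chi\,dt=0$, gives
\[
m(y+h)=2r^2\bar\alpha(y+h)+o(h^2).
\]
Equation~(\ref{jet}) now implies $\bar\alpha''(y)=0$. This holds for all $\chi$ of zero mean, so $\theta_t(t,y)$ is a constant, which we call $-\mu$.

For any $s$, the difference $\psi(t+s)-e^{-i\mu s}\psi(t)$ vanishes at $y$ together with its gradient. By Eq.~(\ref{cubic}) and Sec.~\ref{sec:unique}, it vanishes everywhere. After a constant change of phase,
\begin{equation}
\psi=e^{-i\mu t}\phi,\qquad\phi(y)\neq0,
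\end{equation}
where $\phi$ is a real stationary state. In particular $\epsilon_n\to0$.

\subsection{No small motion survives}
It remains to exclude motion whose amplitude vanishes in the limit. Define
\[
\tilde\psi^n(t)=e^{i\theta_n}\psi^n(t+s_n),\qquad u^n=\frac{\tilde\psi^n-\psi^n}{\epsilon_n},
\]
where $\theta_n$ attains the minimum in the definition of $\epsilon_n$. Then
\begin{equation}
\|u^n(0)\|_1=1,\qquad\mathrm{Re}\langle u^n(0),i\tilde\psi^n(0)\rangle_1=0, \label{norm}
\end{equation}
where $\langle\cdot,\cdot\rangle_1$ is the inner product of $H^1_0$. By Eqs.~(\ref{stab}) and (\ref{contra}), the norm of $u^n$ in $Z([-t,t])$ is at most $Ce^{Ct}$ for $n\geq t$. Hence $\tilde\psi^n\to\psi$ in $Z(J)$. By Eq.~(\ref{cubic}), the weak limit $u$ of $u^n$ solves
\begin{equation}
iu_t+u_{xx}=(V+2U\phi^2)u+U\psi^2u^* \label{bog}
\end{equation}
for all real $t$, and it grows at most exponentially.

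The difference of the currents is
\[
\frac{\tilde j^n-j^n}{\epsilon_n}=2\,\mathrm{Im}(\tilde\psi^{n*}u^n_x+u^{n*}\psi^n_x).
\]
At $x=y$ it tends to zero in $L^2(J)$, by Eq.~(\ref{contra}). Taking the weak limit gives
\begin{equation}
\mathrm{Im}(\psi^*u_x+u^*\psi_x)=0\quad\mbox{at }x=y. \label{lincur}
\end{equation}
Subtracting, we find $\mathrm{Im}[\psi^*(u^n-u)_x]\to0$ in $L^2(J)$ at $y$. The difference $u^n-u$ satisfies Eq.~(\ref{weq}), because the coefficients in Eq.~(\ref{cubic}) converge in $C(J;H^1)$ and $B_n/\epsilon_n\to0$. Section~\ref{sec:short} gives $u^n\to u$ in $Z(J)$, so Eq.~(\ref{norm}) passes to the limit.

Write $u=e^{-i\mu t}(f+ig)$ with $f$ and $g$ real, so that
\[
f_t=L_-g,\qquad g_t=-L_+f .
\]
Now let $\chi$ be any test function, and take $m_n=\int\chi(\tilde\rho^n-\rho^n)dt/\epsilon_n$. By Eq.~(\ref{curv}) and the differentiability of $\Gamma$, these functions converge in $W^{2,\infty}$ to $m=2\phi\bar f$, where $\bar f=\int\chi f\,dt$. Their integrals up to $y_l^n$ are
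\[
\frac1{\epsilon_n}\int\chi\,[N^n(t+s_n,y_l^n)-N^n(t,y_l^n)]\,dt=o(h_n^3).
\]
Equation~(\ref{jet}) applies again. Since $\phi(y)\neq0$, the function $\bar f$ and its first two derivatives vanish at $y$. Thus $f$ and $f_x$ vanish there for all $t$.

Evaluating $L_+\bar f=\int\dot\chi g\,dt$ at $y$ shows that $g(t,y)$ is constant in time. We write this constant as $\lambda\phi(y)$. Equation~(\ref{lincur}) reads $\phi g_x=\phi'g$, so $g_x(t,y)=\lambda\phi'(y)$.

The function $u-i\lambda\psi$ therefore solves Eq.~(\ref{bog}) and vanishes at $y$ with its gradient. By Sec.~\ref{sec:unique}, $u=i\lambda\psi$. The second condition in Eq.~(\ref{norm}) forces $\lambda=0$, which contradicts the first. This proves Eq.~(\ref{key}).

\section{Cooling a Bose-Einstein condensate with four steps}\label{sec:bec}
\subsection{Convergence to a stationary state}
We now close the loop, with steps that include $y_0,\dots,y_3$. Let $D(t)=E(t)-E(t+T)$ be the energy removed during one observation time. Equation~(\ref{law}) and the Cauchy-Schwarz inequality give $B\leq CD^{1/2}$, so
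\begin{equation}
\sup_{0\leq s\leq1}d(\psi(t+s),\psi(t))\leq CD(t)^{1/2}. \label{disp}
\end{equation}

The departure of a state from stationarity is measured by $R(\psi)=H(\psi)-\langle\psi,H(\psi)\rangle\psi$. We next show that
\begin{equation}
\|R(\psi(t))\|_{-1}\leq CD(t)^{1/2}. \label{grad}
\end{equation}
Take $t=0$, and write $\psi_0=\psi(0)$ and $\Delta=D(0)^{1/2}$. Since $R$ is bounded, we may assume that $\Delta$ is small. By Eq.~(\ref{disp}), $\psi(s)=\zeta(s)\psi_0+O(\Delta)$ in $H^1_0$, where $\zeta$ is measurable and $|\zeta|=1$. Integrating Eq.~(\ref{eom}) gives, in $H^{-1}$,
\[
i[\zeta(s)-1]\psi_0=\Bigl(\int_0^s\zeta\,ds'\Bigr)H(\psi_0)+O(\Delta).
\]
The component along $\psi_0$ shows that $|\zeta(s)-1|\leq C(s+\Delta)$. Hence $|\int_0^s\zeta\,ds'|\geq s/2$ for a fixed small $s$. Projecting out $\psi_0$ then gives Eq.~(\ref{grad}).

If states of bounded energy have $R(\psi_n)\to0$ in $H^{-1}$, then $-\partial_x^2\psi_n$ equals $R(\psi_n)$ plus a precompact sequence. A subsequence therefore converges in $H^1_0$ to a stationary state. Along a trajectory, $E(t)$ decreases to a limit $E_\infty$, so $D(t)\to0$. The trajectory thus approaches a compact set of stationary states of energy $E_\infty$.

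To obtain a single limit we use the {\L}ojasiewicz-Simon inequality \cite{Simon,Chill}. It states that if a real analytic function $\mathcal E$ on a Hilbert space has a critical point at $0$, with a Fredholm Hessian, then near $0$
\begin{equation}
|\mathcal E(u)-\mathcal E(0)|^{1-\vartheta}\leq C\|\mathcal E'(u)\| \label{LS}
\end{equation}
for some $\vartheta\in(0,1/2]$. In the coordinates of Eq.~(\ref{chart}), $Q(u)$ is $\|u\|_1^2$ plus a compact form, so the Hessian is Fredholm. Also $\|\mathcal E'(u)\|\leq C\|R(\psi)\|_{-1}$. At a nondegenerate state, Taylor's formula gives $\vartheta=1/2$.

Put $e(t)=E(t)-E_\infty$, and cover the limit set by finitely many neighbourhoods in which Eq.~(\ref{LS}) holds. For large $t$ we obtain $e(t)^{1-\vartheta}\leq CD(t)^{1/2}$. If $e(t)>0$, concavity of $e\mapsto e^\vartheta$ gives
\[
D(t)^{1/2}\leq C\,\frac{D(t)}{e(t)^{1-\vartheta}}\leq\frac C\vartheta\,[e(t)^\vartheta-e(t+T)^\vartheta].
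\]
If $e(t)=0$, both ends of this inequality vanish. Summing over the times $t,t+1,\dots$ and using Eq.~(\ref{disp}) shows that $\psi(t)$ converges to one stationary state $\phi$, with $d(\psi(t),\phi)\leq Ce(t)^\vartheta$. When $\vartheta=1/2$ we have $e(t)\leq C[e(t)-e(t+T)]$, so $e$ decays exponentially. This proves (i).

The ground state is the unique minimiser, and it is isolated among the stationary states because it is nondegenerate. The compactness just established then gives $E_1>E_g$. For $E'<\min(E_1,E_*)$, we have
\[
E(\psi)-E_g\leq C\|R(\psi)\|_{-1}^2\quad\mbox{whenever }E(\psi)\leq E' .
\]
This follows from nondegeneracy near $\phi_g$, and from compactness elsewhere. With Eq.~(\ref{grad}), it shows that a fixed fraction of $E-E_g$ is removed in each time $T$. Equation~(\ref{excess}) gives $d(\psi,\phi_g)^2\leq C(E-E_g)$, which completes the proof of (ii).

\subsection{Selection of the ground state}
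A trajectory converges to $\phi_g$ exactly when its energy falls below $E_1$ at some finite time. The set of such initial states is therefore open, and (ii) supplies a common exponent. To prove that the set is dense we use a cone argument, of the kind familiar from stable manifold theory \cite{Shub}. We do not assume that the excited states are nondegenerate.

Let $\phi$ be an excited state with $E(\phi)<E_*$. In the coordinates of Eq.~(\ref{chart}), evolution for a time $T$ is a smooth map $\Phi$ with $\Phi(0)=0$. Let $\Lambda=\Phi'(0)$. Split $u=u_0+u_\perp$ orthogonally in $H^1_0$, with $u_0$ in the kernel of $Q$. Equation~(\ref{grad}) gives
\[
\|\mathcal E'(u)\|^2\leq C[\mathcal E(u)-\mathcal E(\Phi(u))].
\]
Comparing second-order terms, and using the Fredholm property, we find
\begin{equation}
Q(\Lambda u)\leq Q(u)-c\|u_\perp\|_1^2 . \label{Qdec}
\end{equation}

An element $f+ig$ of the kernel has $L_+f$ and $L_-g$ proportional to $\phi$, with $g$ orthogonal to $\phi$. This forces $g=0$. If $L_+f=\nu\phi$, then $e^{-i\mu t}(f-i\nu t\phi)$ solves Eq.~(\ref{bog}) and carries no linearised current. It therefore also solves the linearised equation with feedback. Its imaginary part is only a change of global phase, so $\Lambda u_0=u_0$.

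Since $|Q(u)|\leq C\|u_\perp\|_1^2$, we can choose $\lambda>1$ so close to one that
\[
Q(\Lambda u)-\lambda Q(u)\leq-\frac c2\|u_\perp\|_1^2 .
\]
From $\Lambda u_0=u_0$ we also have
\[
\|(\Lambda u)_0\|_1^2\leq\frac{1+\lambda}2\|u_0\|_1^2+C\|u_\perp\|_1^2 .
\]
For small $\delta>0$, the form $\tilde Q(u)=Q(u)+\delta\|u_0\|_1^2$ then satisfies
\begin{equation}
\tilde Q(\Lambda u)\leq\lambda\tilde Q(u)-c'\|u\|_1^2
\end{equation}
for some $c'>0$. As $\Phi$ is continuously differentiable, there is a closed ball about $0$ in which
\begin{equation}
\tilde Q(\Phi(u)-\Phi(v))\leq\lambda\,\tilde Q(u-v). \label{cone}
\end{equation}

Let $\mathcal S_\phi$ be the closed set of points whose iterates never leave this ball. Any two of its points satisfy $\tilde Q(u-v)\geq0$. Otherwise Eq.~(\ref{cone}) would make $\tilde Q$ tend to $-\infty$ on a bounded set. However, $L_-$ has a real eigenfunction $g$ with a negative eigenvalue, so $\tilde Q(ig)<0$ when $\delta$ is small. Each line in the direction $ig$ therefore meets $\mathcal S_\phi$ at most once, and $\mathcal S_\phi$ has empty interior.

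The energy space is separable, so the interiors of countably many of these balls cover all excited states with $E<E_*$. By (i), a trajectory that does not converge to $\phi_g$ eventually enters one of the corresponding sets $\mathcal S_\phi$, at a time that is a multiple of $T$. The evolution is continuous and open, so the preimages of these sets are nowhere dense. By Baire's theorem their countable union has a dense complement. This proves (iii), and completes the proof of the main result.

The argument applies at any admissible point $y$. For finitely many steps, the gains may also be replaced by a positive definite matrix, since the bound $B\leq CD^{1/2}$ and the linearisation argument are unchanged. This includes the case in which each pixel of an array responds to its own atom number.

\subsection{Limits of the scheme}
Some roughness of the controls is needed for a uniform rate. This is an instance of the compactness obstruction of Refs.~\cite{Gibson,BMS}. Suppose that the steps are replaced by finitely many potentials $f_i\in H^1(0,\pi)$, such as the $x$ and $x^2$ of Ref.~\cite{Haine}. The feedback is then $a_i=c_i\int f_i'j\,dx$. Start from the normalised states proportional to
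\[
\phi_g+\delta\,k^{-1}\sqrt{2/\pi}\,\sin kx .
\]
As $k\to\infty$ they converge weakly to $\phi_g$, while their energies tend to $E_g+\delta^2$.

On a fixed time interval, a subsequence of the solutions converges uniformly, and weakly in $H^1_0$ at each time. The signals $a_i$ are bounded and pass to the limit, so the limit solves the same feedback equation with initial state $\phi_g$. By uniqueness it is stationary. Thus the signals tend to zero, and so does the energy removed. No bound of the form (\ref{rate}) can hold with such controls, however close $E'$ is to $E_g$.

A fixed uniform array cannot work at all energies either. Take $V=0$, and put the steps at the multiples of $\pi/n$. The free evolution preserves the span of the functions $\sin nkx$, and every state in this span vanishes at all of the steps. These states include moving ones, and the feedback never acts on them. Their energies are at least $n^2$, so the resolution of the array must grow with $E_*$.

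\section{Conclusion}
We have shown that derivative feedback to four potential steps brings a one-dimensional condensate to rest from any initial state below a prescribed energy. For an open and dense set of these states, the condensate approaches its ground state exponentially in the energy norm. The result holds for every trap between hard walls and every repulsive interaction strength. The gains need no tuning, and the controller uses only four atom numbers. This strengthens the energy inequality of Ref.~\cite{Haine} to a convergence theorem, and excludes the moving states with no error signal that limited that scheme.

The spacing $\eta$ and the rate $\gamma$ were obtained by compactness, so the proof does not give their numerical values. We have assumed sharp steps, an exactly placed first edge, unlimited bandwidth and noiseless measurements. The proof also relies on hard walls and on one spatial dimension. It remains open whether finitely many fixed controls give the same guarantee in an unbounded harmonic trap or in higher dimensions.

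\end{document}
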